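\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Part}{Part}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\he}{^{\mathrm{he}}}
\newcommand{\Kb}{K^{\mathrm{bad}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
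\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Strong density for Besov and Triebel--Lizorkin spaces into compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when smooth maps from the cube \(Q^m\) into a compact manifold \(N\) are strongly dense in the Besov space \(B^s_{p,q}(Q^m;N)\) and in the Triebel--Lizorkin space \(F^s_{p,q}(Q^m;N)\). For \(sp<m\), the criterion is the triviality of \(\pi_{\floor{sp}}(N)\), as for Sobolev spaces, with one exception: in \(B^s_{p,q}\) with \(sp\) an integer and \(q>p\), density holds for every \(N\). We also show that maps with singularities of dimension \(m-\floor{sp}-1\) are always dense, and we give the criterion for an arbitrary bounded Lipschitz domain.
\end{abstract}

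\section{Introduction}

Let \(N\subset\R^\nu\) be a compact connected smooth manifold without boundary and let \(Q^m=(-1,1)^m\). A function space \(X\) gives rise to two classes of maps from the cube into \(N\). The first is
\[
X(Q^m;N)=\{u\in X(Q^m;\R^\nu): u\in N\text{ a.e.}\},
\]
and the second is the closure \(H_X(Q^m;N)\) of \(C^\infty(\overline Q^m;N)\) in the first. The strong density problem asks whether they coincide.

For \(X=W^{s,p}\) the answer is known. Density holds if \(sp\ge m\) \cite{SU,BN}. If \(sp<m\), it holds exactly when \(\pi_{\floor{sp}}(N)\) is trivial. The necessity of this condition goes back to \cite{SU,BZ,Escobedo}. Its sufficiency is due to Bethuel \cite{Bethuel} for \(s=1\) (see also Hang and Lin \cite{HL}), to Bousquet, Ponce and Van Schaftingen \cite{BPV} for integer \(s\), to Brezis and Mironescu \cite{BM} for \(s<1\), and to Detaille \cite{Detaille} in the remaining cases. The individual \(W^{k,p}\) maps that can be approximated are described in \cite{BPVscreening}.

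We solve the problem in the two scales that interpolate and refine the Sobolev spaces. Let \(\cA\) be either the Besov space \(B^s_{p,q}\) or the Triebel--Lizorkin space \(F^s_{p,q}\), where \(0<p<\infty\), \(0<q\le\infty\) and
\begin{equation}\label{eqRange}
s>m\Bigl(\frac1p-1\Bigr)_+\ \text{ for }B^s_{p,q},
\qquad
s>m\Bigl(\frac1{\min\{p,q\}}-1\Bigr)_+\ \text{ for }F^s_{p,q}.
\end{equation}
For \(p,q\ge1\), this only says that \(s>0\). Given a bounded open set \(\Omega\), we let \(\cA(\Omega)\) be the space of restrictions to \(\Omega\) with the quotient quasinorm, and we let \(X(\Omega)\) be the closure of \(C^\infty(\overline\Omega)\) in \(\cA(\Omega)\). Thus \(X=\cA\) when \(q<\infty\). When \(q=\infty\), we have only discarded the functions that cannot be approximated even without a constraint. We call \(X\) \emph{exceptional} if
\[
\cA=B^s_{p,q},\qquad sp\in\N_*\qquad\text{and}\qquad q>p.
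\]

\begin{theorem}\label{thmMain}
If \(sp<m\), then \(H_X(Q^m;N)=X(Q^m;N)\) if and only if \(\pi_{\floor{sp}}(N)\simeq\{0\}\) or \(X\) is exceptional. If \(sp\ge m\), equality always holds.
\end{theorem}

We have \(W^{k,p}=F^k_{p,2}\) for \(p>1\) and \(W^{s,p}=B^s_{p,p}\) for noninteger \(s\). Theorem~\ref{thmMain} therefore contains the theorem of \cite{BPV} for \(p>1\) and the fractional theorems of \cite{BM,Detaille}, none of which is used in the proof. It also covers the Bessel potential spaces \(F^s_{p,2}\) of noninteger order. To our knowledge, the case \(sp<m\) is new outside the Sobolev scale.

The exceptional case has no counterpart for Sobolev spaces. For instance, the map \(x/\abs x\) is a strong limit of smooth maps in \(B^1_{2,q}(Q^3;\Sp^2)\) if and only if \(q>2\). The reason is that a singularity can be cancelled by a thin tube whose width ranges over \(\Lambda\) dyadic scales, at a cost of order \(\Lambda^{p/q-1}\).

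The range \(q>p\) is also the hard one. As shown by Mironescu, Russ and Sire \cite{MRS} and by Brasseur \cite{Brasseur}, the restrictions of a \(B^s_{p,q}\) function to almost every plane may then fail to be in \(B^s_{p,q}\), and even in \(\mathrm{BMO}\) when the plane has dimension \(sp\). One can therefore no longer rely on the restriction of the map to a generic skeleton.

\medskip

When smooth maps are not dense, the usual substitute remains available. Let \(R_i(\Omega;N)\) be the class of maps \(v\in C^\infty(V\setminus T;N)\), where \(V\) is a neighborhood of \(\overline\Omega\) and \(T\) is a finite union of \(i\) dimensional planes, such that \(\abs{D^kv}\le C_k\dist(\cdot,T)^{-k}\) for every \(k\in\N_*\).

\begin{theorem}\label{thmR}
If \(sp<m\) and \(\Omega\subset\R^m\) is a bounded Lipschitz domain, then \(R_{m-\floor{sp}-1}(\Omega;N)\) is a dense subset of \(X(\Omega;N)\).
\end{theorem}

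The version of Theorem~\ref{thmMain} for Lipschitz domains is Theorem~\ref{thmDomains} below.

\medskip

We now describe the proof of Theorem~\ref{thmR}. Let \(\ell=\floor{sp}\). From the map \(u\) we retain only the number of places, at each dyadic scale, where its mollification oscillates or leaves a neighborhood of \(N\). We take a fine grid and proceed as follows.
\begin{description}
\item[Positioning] We move the vertices of the grid so that its \(\ell\) dimensional skeleton meets few bad places, at many scales simultaneously.
\item[Adaptive smoothing] On this skeleton, we mollify \(u\) at the largest Lipschitz scale that avoids the bad places.
\item[Spreading] If \(X\) is exceptional, the resulting map may still be too concentrated at some scales. We replace it by a one-parameter family of maps whose concentration is evenly distributed on average.
\item[Homogeneous extension] We extend the map, or the family, from the skeleton to the cubes. This gives a map into \(N\) that is locally Lipschitz off the dual skeleton.
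\item[Correction] We do not estimate this map in \(X\). We add to a mollification of \(u\) a sum of bumps, small in \(X\), that brings it \emph{uniformly} close to this map, and we project the result onto \(N\).
\end{description}
Thanks to the last step, all geometric constructions need only be Lipschitz, however large \(s\) is. To prove Theorem~\ref{thmMain}, we then insert bubbles spread over many scales and fill in the singularities.

Several ingredients are borrowed. Good and bad cubes and homogeneous extension come from \cite{BZ,Bethuel}. Adaptive smoothing and shrinking are used in \cite{BPV}, and the topological extension argument is that of \cite{HL}. Bad sets of an extension to the half-space appear in \cite{BBM}, and our tubes are dipoles in the sense of \cite{BCL}. We also use the averaging of Federer and Fleming \cite{FF}, the decomposition of Meyer \cite{Meyer}, the rounding method of Beck and Fiala \cite{BF,Karp} and the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}. The extremal Lipschitz graph of Section~\ref{secSmoothing} is analogous to the one in Lipschitz percolation \cite{Dirr}.

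\section{Mollification and projection}

Throughout the paper,
\[
P=sp,\qquad \ell=\floor P,\qquad r=\begin{cases}q/p&\text{if }\cA=B^s_{p,q},\\1&\text{if }\cA=F^s_{p,q}.\end{cases}
\]
Thus \(X\) is exceptional exactly when \(P=\ell\) and \(r>1\). We write \(\norm\cdot\) for the quasinorm of \(\cA(\R^m)\), \(X(\R^m)\) for the closure of \(C_c^\infty\), and \(\norm\cdot_r\) for the usual quasinorm of exponent \(r\) of a sequence. The family of half-open dyadic cubes of side \(2^{-i}\) is \(\cD_i\), and \(3Q\) is the cube concentric with \(Q\) and three times larger. For a locally Lipschitz map, \(\abs{Df}\) is the pointwise Lipschitz constant.

Let \(\Pi\in C_c^\infty(\R^\nu;\R^\nu)\) agree with the nearest point projection on the closed \(\iota\)-neighborhood of \(N\), where \(\iota>0\) is small. We fix
\[
\delta=\iota/19\qquad\text{and}\qquad\varepsilon=\delta/(2+3\sqrt m).
\]

Let \(S_i\) be the convolution with \(2^{im}\varphi(2^i\cdot)\), where \(\varphi\) is a real Schwartz function whose Fourier transform equals \(1\) on \(B_1\) and is supported in \(B_2\). Set \(\Delta_0=S_0\) and \(\Delta_i=S_i-S_{i-1}\). Then \(\norm z=\norm{(2^{is}\Delta_iz)_i}_Y\), where \(\norm{(g_i)}_Y\) is \(\norm{(\norm{g_i}_{L^p})}_q\) in the Besov case and \(\norm{\norm{(g_i)}_q}_{L^p}\) in the Triebel--Lizorkin case. For a fixed \(b>m/\min\{p,q\}\), the Peetre maximal function is
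\[
\Delta_i^*z(x)=\sup_{y}\frac{\abs{\Delta_iz(y)}}{(1+2^i\abs{x-y})^b}.
\]
We use the following results; see \cite[\S\S1.3.1, 2.3.6]{Triebel1} for the first one and \cite{FJ}, \cite[Theorem~1.19]{Triebel3} for the second one.

\begin{fact}\label{factAtoms}
\begin{enumerate}[$(i)$]
\item We have \(\norm{(2^{is}\Delta_i^*z)_i}_Y\le C\norm z\). For every \(Q\in\cD_i\) and \(k\in\N\), \(\sup_{3Q}\abs{D^k\Delta_iz}\le C_k2^{ik}\inf_Q\Delta_i^*z\).
\item For \(i\ge0\) and \(Q\in\cD_i\), let \(g_Q\in C_c^\infty(3Q)\) satisfy \(\abs{D^kg_Q}\le2^{ik}\lambda_Q\) for \(0\le k\le\floor s+1\). Under assumption \eqref{eqRange},
\[
\Bigl\lVert\sum_Qg_Q\Bigr\rVert\le C\Bigl\lVert\Bigl(2^{is}\sum_{Q\in\cD_i}\lambda_Q\one_Q\Bigr)_i\Bigr\rVert_Y.
\]
\end{enumerate}
\end{fact}

We also use the boundedness on \(\cA\) of multiplication by test functions and of composition with compactly supported diffeomorphisms, with bounds depending on finitely many derivatives \cite[Chapter~4]{Triebel2}.

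Define the tail \(t_I(z)=\norm{(2^{is}\Delta_i^*z)_{i>I}}_Y\). It satisfies
\begin{equation}\label{eqTail}
t_I(z')\le C\bigl(t_I(z)+\norm{z'-z}\bigr).
\end{equation}
As \(I\to\infty\), it tends to \(0\) for test functions, and hence for every \(z\in X(\R^m)\).

\begin{proposition}\label{propProjection}
Let \(u\in X(\R^m)\cap L^\infty\). Then \(\norm{S_ju-u}\to0\). If \((z_n)\) is bounded in \(L^\infty\) and \(\norm{z_n-u}\to0\), then \(\Pi\circ z_n\to\Pi\circ u\) in \(\cA(\Omega)\) for every bounded open set \(\Omega\).
\end{proposition}

\begin{proof}
For a smooth map \(G\) and a bounded \(z\), we have almost everywhere and boundedly
\[
G\circ z-G\circ S_Iz=\sum_{i>I}m_i\Delta_iz,\qquad m_i=\int_0^1DG(S_{i-1}z+t\Delta_iz)\dif t.
\]
Moreover \(\abs{D^km_i}\le C_k2^{ik}\), with \(C_k\) depending on \(G\) and \(\norm z_{L^\infty}\). We split the \(i\)th term by a smooth partition of unity at scale \(2^{-i}\). Fact~\ref{factAtoms} gives
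\[
\norm{G\circ z-G\circ S_Iz}\le Ct_I(z).
\]
With \(G\) the identity, this is the first assertion. For fixed \(I\), Bernstein's inequality shows that \(S_Iz_n\to S_Iu\) uniformly with all derivatives, so \(\Pi\circ S_Iz_n\to\Pi\circ S_Iu\) in \(\cA(\Omega)\). By \eqref{eqTail},
\[
\limsup_{n\to\infty}\norm{\Pi\circ z_n-\Pi\circ u}_{\cA(\Omega)}\le Ct_I(u),
\]
and we let \(I\to\infty\).
\end{proof}

Let \(O'\Subset O\) be bounded open sets, and let \(z\in X(\R^m)\cap L^\infty\) take its values in \(N\) almost everywhere in \(O\). We introduce
\begin{gather*}
\omega_i=\dist(S_iz,N)+\abs{\Delta_{i+1}z}+2^{-i}\abs{DS_iz},\qquad
E_i=\{x\in O':\omega_i(x)>\varepsilon\},\\
a_i=2^{i(P-m)}\,\#\{Q\in\cD_i:Q\cap E_i\ne\emptyset\}.
\end{gather*}
Let \(U(x,t)\) be equal to \(S_iz(x)\) for \(t=2^{-i}\) and affine in \(t\) between these values. Then \(\abs{DU(x,t)}\le C/t\), and
\begin{equation}\label{eqU}
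\dist(U(x,t),N)\le\varepsilon\quad\text{if }x\in O'\setminus E_i\text{ and }2^{-i-1}\le t\le2^{-i}.
\end{equation}

\begin{proposition}\label{propBad}
There exist \(L\) and \(C\), depending on \(z\) only through an upper bound of \(\norm z_{L^\infty}\), such that for every \(I\ge L\),
\[
\norm{(a_i)_{i>I}}_r\le Ct_{I-L}(z)^p.
\]
\end{proposition}

\begin{proof}
The function \(\omega_i\) is \(C2^i\)-Lipschitz. Hence \(\omega_i>\varepsilon/2\) on a ball of radius \(c2^{-i}\) around each point of \(E_i\), and for large \(i\),
\[
a_i\le C2^{iP}\abs{O\cap\{\omega_i>\varepsilon/2\}}.
\]
Almost everywhere in \(O\) we have \(\dist(S_iz,N)\le\sum_{k>i}\abs{\Delta_kz}\). Writing \(S_i=\sum_{k\le i}\Delta_k\) in the gradient term, we obtain
\[
\omega_i\le C\sum_{k\ge i-L}\Delta_k^*z+C2^{-L}\norm z_{L^\infty}.
\]
Take \(L\) so large that the last term is at most \(\varepsilon/4\). Then
\[
a_i\le C2^{iP}\Bigl\lvert\Bigl\{\sum_{k\ge i-L}\Delta^*_kz>c\Bigr\}\Bigr\rvert.
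\]

In the Triebel--Lizorkin case, let \(g=\sup_{k>I-L}2^{ks}\Delta_k^*z\). The last set lies in \(\{g>c'2^{is}\}\), so that \(\sum_{i>I}a_i\le C\norm g_{L^p}^p\le Ct_{I-L}(z)^p\).

In the Besov case, at each point of the last set we have \(\Delta_k^*z>c'2^{(i-k)s/2}\) for some \(k\ge i-L\). By Chebyshev's inequality,
\[
a_i\le C\sum_{k\ge i-L}2^{(i-k)P/2}\bigl(2^{ks}\norm{\Delta_k^*z}_{L^p}\bigr)^p.
\]
Convolution with a geometric sequence is bounded for \(\norm\cdot_r\), for every \(0<r\le\infty\), and the estimate follows.
\end{proof}

We end this section with a reduction. Let \(\Omega\) be a bounded Lipschitz domain. Gluing constant inward directions by a partition of unity, we get a compactly supported smooth vector field whose flow satisfies \(\Theta_t(\overline\Omega)\subset\Omega\) for \(t>0\). If \(v\in X(\Omega;N)\), then \(v\circ\Theta_t\to v\) in \(X(\Omega)\) as \(t\to0\), because these operators are uniformly bounded and the convergence holds for smooth functions. After multiplication by a cutoff, it thus suffices to approximate on \(\Omega\) a map \(u\) such that
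\begin{equation}\label{eqStanding}
u\in X(\R^m)\cap L^\infty,\qquad u\in N\text{ a.e. in a bounded open set }O\supset\overline\Omega.
\end{equation}

We fix a finite union \(K\) of closed dyadic cubes and an open set \(O'\) with \(\overline\Omega\subset\Int K\) and \(K\subset O'\Subset O\). If \(\Omega=Q^m\), we take \(K\) to be a cube. We also fix \(\chi\in C_c^\infty(\Int K;[0,1])\) equal to \(1\) on a neighborhood \(V\) of \(\overline\Omega\). Unless otherwise stated, \(E_i\), \(a_i\) and \(U\) refer to \(u\). The constants \(C,c>0\) may depend on all the data fixed so far, but not on the grids chosen below.

If \(P\ge m\), then \(a_i\ge1\) whenever \(E_i\ne\emptyset\). By Proposition~\ref{propBad}, \(E_i\) is empty for large \(i\). The maps \(\Pi\circ S_iu\) then send \(\overline\Omega\) into \(N\), and they converge to \(u\) by Proposition~\ref{propProjection}. This proves the last assertion of Theorem~\ref{thmMain}. \emph{From now on, \(P<m\).}

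\section{Correction}

We show that a Lipschitz function can be approximated uniformly by a function whose size in \(X\) depends only on the scale at which the first one varies. For a nonnegative function \(g\) on a space with measure \(\mu\), set
\[
[g]_\mu=\bigl\lVert\bigl(2^{iP}\mu\{g\ge2^i\}\bigr)_{i\in\Z}\bigr\rVert_r.
\]
This is comparable to the \(P\)th power of the Lorentz quasinorm of \(g\) in \(L^{P,Pr}\). We omit \(\mu\) for the Lebesgue measure.

\begin{proposition}\label{propCorrection}
Let \(\rho:\R^m\to[0,1]\) be Lipschitz and let \(\Xi:\{\rho>0\}\to\R^\nu\) be locally Lipschitz and zero outside a bounded set. Assume that
\[
\abs\Xi+\abs{D\rho}+\rho\abs{D\Xi}\le A.
\]
For every \(\kappa>0\) there is a sum \(\zeta=\sum_Qc_Q\chi_Q\) of test functions, locally finite in \(\{\rho>0\}\), such that
\begin{enumerate}[$(i)$]
\item \(\abs{\zeta-\Xi}\le3\kappa\) on \(\{\rho>0\}\),
\item \(\chi_Q\) is supported in \(3Q\), on which \(\abs\Xi>\kappa\) and \(\rho\) is comparable to the side of the dyadic cube \(Q\),
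\item \(\abs\zeta\le\sup\abs\Xi\), and \(\abs{D^k\zeta}\le C_k\rho^{-k}\) for every \(k\in\N_*\),
\item \(\norm\zeta^p\le C[\one_{\{\abs\Xi>\kappa\}}/\rho]\).
\end{enumerate}
The constants depend on \(A\) and \(\kappa\). Assertions \((iii)\) and \((iv)\) also hold for every subsum.
\end{proposition}

\begin{proof}
Take \(0<c<1\) with \(6\sqrt m\,Ac\le\min\{1,\kappa\}\). The maximal dyadic cubes \(Q\) whose side \(l_Q\) is at most \(c\inf_Q\rho\) form a partition of \(\{\rho>0\}\). By maximality and the Lipschitz bound,
\[
\frac{l_Q}{2c}\le\rho\le\frac{3l_Q}c\quad\text{on }3Q.
\]
Hence the cubes \(3Q\) have bounded overlap, and \(\Xi\) oscillates by at most \(\kappa\) on each of them. Let \((\chi_Q)\) be a partition of unity with \(0\le\chi_Q\in C_c^\infty(3Q)\) and \(\abs{D^k\chi_Q}\le C_kl_Q^{-k}\). Let \(c_Q\) be the value of \(\Xi\) at the center of \(Q\), and keep only the cubes such that \(\abs{c_Q}>2\kappa\). Assertions \((i)\)--\((iii)\) follow.

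Let \(W_i\) be the union of the cubes of \(\cD_i\) that we have kept. These sets are disjoint. In both scales of spaces, Fact~\ref{factAtoms}~\((ii)\) therefore gives
\begin{equation}\label{eqDisjoint}
\norm\zeta^p\le C\norm{(2^{iP}\abs{W_i})_i}_r.
\end{equation}
On \(W_i\) we have \(\abs\Xi>\kappa\) and \(1/\rho\ge c2^i/3\), which yields \((iv)\).
\end{proof}

The same decomposition shows that
\begin{equation}\label{eqRinX}
R_{m-\ell-1}(\Omega;N)\subset X(\Omega;N).
\end{equation}
Indeed, let \(v\) be in this class, with singular set \(T\). Take \(\rho=\min\{1,\dist(\cdot,T)\}\) and decompose a cutoff \(\tilde v\) of \(v\) as \(\sum\chi_Q\tilde v\). The estimate \eqref{eqDisjoint} applies with \(\abs{W_i}\le C2^{-i(\ell+1)}\). Since \(P<\ell+1\), the series converges in \(X(\R^m)\).

\section{Homogeneous extension}

For large \(j\), we divide \(K\) into closed dyadic cubes of side \(\eta=2^{-j}\), which we call grid cubes. We denote by \(K^i\) the union of their \(i\) dimensional faces, with \(K^{-1}=\emptyset\). The word \emph{face} alone refers to dimension \(\ell\).

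In a grid cube with center \(x_0\), write \(x=x_0+\frac\eta2w\) with \(w\in[-1,1]^m\). Let \(d(x)\) be the \((\ell+1)\)th smallest of the numbers \(\abs{w_1},\dots,\abs{w_m}\). The dual skeleton \(T=\{d=0\}\) lies in finitely many planes of dimension \(m-\ell-1\), and \(K^\ell=\{d=1\}\). For \(0\le\tau\le1\), define
\[
\Phi_\tau(x)=x_0+\frac\eta2\biggl(\frac{w_i}{\max\{\abs{w_i},d(x),\tau\}}\biggr)_{1\le i\le m}.
\]
These definitions agree on adjacent cubes, and
\[
\abs{Dd}\le\frac C\eta,\qquad\abs{D\Phi_\tau}\le\frac C{\max\{d,\tau\}}.
\]
The map \(\Phi=\Phi_0\) retracts \(K\setminus T\) onto \(K^\ell\) and preserves each grid cube. For \(\tau>0\), the map \(\Phi_\tau:K\to K\) is Lipschitz and equals \(\Phi\) on \(\{d\ge\tau\}\).

We need to extend one-parameter families of maps. Let \(\vartheta(t)=2\dist(\log_2t,\Z)\). For \(g\) defined on \(K^\ell\times[0,1]\), set
\[
g\he(x)=g\bigl(\Phi(x),\vartheta(d(x))\bigr)\qquad(x\in K\setminus T).
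\]
We equip \(K^\ell\times[0,1]\) with the measure \(\dif\mu=\eta^{m-\ell}\dif\cH^\ell(y)\dif\theta\). Functions on \(K^\ell\) and subsets of \(K^\ell\) are regarded as independent of \(\theta\).

\begin{definition}
A pair of Lipschitz maps \(f:K^\ell\times[0,1]\to\R^\nu\) and \(\psi:K^\ell\times[0,1]\to(0,\eta]\) is \emph{\(A\)-regular} if, on every face,
\[
\abs f+\psi\abs{D_yf}+\abs{D_y\psi}\le A
\qquad\text{and}\qquad
\psi\abs{\partial_\theta f}+\abs{\partial_\theta\psi}\le A\eta.
\]
\end{definition}

\begin{proposition}\label{propExtension}
Let \((f,\psi)\) be \(A\)-regular and let \(z:K\to\R^\nu\) be Lipschitz with \(\abs z+\eta\abs{Dz}\le A\). Let \(\Sigma\subset K^\ell\times[0,1]\) be a Borel set such that \(\abs{f\he-z}\le\delta\) wherever \((\Phi,\vartheta\circ d)\notin\Sigma\). Then Proposition~\ref{propCorrection} applies to \(\Xi=\chi(f\he-z)\), to \(\kappa=\delta\) and to an extension \(\rho\) of \(d\,\psi\he\) that is positive outside \(T\). The function \(\zeta\) that it provides satisfies
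\[
\norm\zeta^p\le C_A[\one_\Sigma/\psi]_\mu.
\]
\end{proposition}

\begin{proof}
Since \(\abs{D(\vartheta\circ d)}\le C/(\eta d)\), the chain rule gives \(\abs{D\rho}+\rho\abs{D\Xi}\le C_A\) in every grid cube. Also \(0\le\rho\le\eta\), and \(\rho\) extends continuously by \(0\) on \(T\). Hence \(\rho\) is \(C_A\)-Lipschitz on \(K\). We extend it by the formula \(\min\{\eta,\inf_{y\in K}(\rho(y)+C_A\abs{x-y})\}\).

It remains to prove that \([g\he/d]\le C[g]_\mu\) for every Borel function \(g\ge0\). Consider the part of a grid cube where \(\abs{w_1},\dots,\abs{w_\ell}\le\abs{w_{\ell+1}}\le\abs{w_{\ell+2}},\dots,\abs{w_m}\), and where the last \(m-\ell\) coordinates have given signs. There \(d=\abs{w_{\ell+1}}\), and \(\Phi\) is the point of a fixed face with coordinates \((w_1,\dots,w_\ell)/d\). It follows that the image of the Lebesgue measure on \(K\) under \((\Phi,d)\) is at most \(C\eta^{m-\ell}\dif\cH^\ell\otimes t^\ell\dif t\). For \(k\in\N\), the image of the Lebesgue measure on \(\{2^{-k-1}<d\le2^{-k}\}\) under \((\Phi,\vartheta\circ d)\) is thus at most \(C2^{-k(\ell+1)}\mu\). Therefore
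\[
2^{iP}\abs{\{g\he/d\ge2^i\}}\le C\sum_{k\ge0}2^{-k(\ell+1-P)}\,2^{(i-k-1)P}\mu\{g\ge2^{i-k-1}\}.
\]
We conclude because \(P<\ell+1\).
\end{proof}

\section{Positioning}

Let \((\lambda_v)\) be the multilinear nodal functions of the vertices \(v\in K^0\). Given a family \(\xi=(\xi_v)\) in \([0,1]^m\), we displace the skeleton by the map
\[
h(y)=y+\eta\sum_v\lambda_v(y)\xi_v\qquad(y\in K^\ell).
\]
This map is \(C\)-Lipschitz on each face, and it need not be injective. For a Borel function \(H\ge0\), set
\[
I_\xi(H)=\eta^{m-\ell}\int_{K^\ell}H\circ h\dif\cH^\ell.
\]
Let the \(\xi_v\) be independent and uniformly distributed. At each \(y\), some \(\lambda_v(y)\) is at least \(2^{-m}\). Hence, if \(y\) belongs to the face \(\sigma\),
\begin{equation}\label{eqMean}
\E\,H(h(y))\le\frac C{\eta^m}\int_{\sigma+[0,\eta]^m}H,
\qquad\text{and so}\qquad
\E\,I_\xi(H)\le C\int_{\R^m}H.
\end{equation}

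When \(r\le1\), this estimate and concavity suffice to control a whole sequence of functions \(H\). When \(r>1\) they do not, and we have to choose the size of the grid as well.

\begin{proposition}\label{propPositioning}
Let \(1<r\le\infty\) and \(\Lambda\ge1\), let \(J\) be a large integer, and let \(H_1,\dots,H_M\) be nonnegative integrable Borel functions with \(M\le\Lambda J\). There exists \(j\in[J,2J]\) with the following property. For each face \(\sigma\) of the grid of side \(2^{-j}\), let \(Z_\sigma\ge0\) be an integrable Borel function of the \(\xi_v\) with \(v\in\sigma\). Then there exists \(\xi\) such that
\[
\bigl\lVert(I_\xi(H_k))_k\bigr\rVert_r\le C\Lambda\Bigl\lVert\Bigl(\int H_k\Bigr)_k\Bigr\rVert_r
\qquad\text{and}\qquad
\sum_\sigma Z_\sigma(\xi)\le C\sum_\sigma\E Z_\sigma.
\]
\end{proposition}

The proof rests on two lemmas, which we establish afterwards. The second one is a form of the rounding theorems of \cite{BF,Karp}.

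\begin{lemma}\label{lemSplitting}
Let \(\lambda\) be a measure on \(\R^m\) of total mass \(0<W<\infty\), and let \(\kappa,J\in\N_*\). There exists \(j\in[J,2J]\) such that every \(Q\in\cD_j\) contains a cube \(Q'\in\cD_{j+\kappa}\) with \(\lambda(Q\setminus Q')\le4\kappa^2W/J\).
\end{lemma}

\begin{lemma}\label{lemRounding}
Let \((V_v)\) be a finite family of subsets of \(\{x\in[0,\infty)^M:\norm x_1\le\tau\}\), where \(\tau>0\), and let \(\bar x_v\) be in the convex hull of \(V_v\). There exist \(x_v\in V_v\) such that every coordinate of \(\sum_v(x_v-\bar x_v)\) is at most \(2\tau\).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propPositioning}]
Let \(\dif\lambda=\sum_kH_k\dif x\), with total mass \(W\). If \(W=0\), we conclude by \eqref{eqMean} and Markov's inequality. Otherwise, we apply Lemma~\ref{lemSplitting} with an integer \(\kappa\) to be fixed in terms of \(m\). Let \(D\) be the union of the cubes \(Q'\) and let \(\tau=4\kappa^2W/J\). For each face \(\sigma\), set
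\[
X_{\sigma,k}=\eta^{m-\ell}\int_\sigma(H_k\one_{\R^m\setminus D})\circ h\dif\cH^\ell,
\qquad
Y_\sigma=\one_{\{h(\sigma)\cap D\ne\emptyset\}}.
\]
By \eqref{eqMean},
\[
\sum_k\E X_{\sigma,k}\le C\tau,\qquad\sum_\sigma\E X_{\sigma,k}\le C\int H_k,\qquad\E Y_\sigma\le C2^{-\kappa}.
\]
To check the last estimate, divide \(\sigma\) into \(2^{\kappa\ell}\) equal cubes. The image of each of them meets \(D\) with probability at most \(C2^{-\kappa m}\), and \(\ell<m\).

We fix the variables \(\xi_v\) in \(2^m\) rounds, one for each class of \(v/\eta\) modulo \(2\Z^m\). A face has at most one vertex in each class. At any stage, a bar denotes the integral with respect to the variables that have not been fixed yet.

Consider a vertex \(v\) of the current class. As functions of the value given to \(\xi_v\), consider the vector \(\bigl(\sum_{\sigma\ni v}\bar X_{\sigma,k}\bigr)_k\) and the three numbers
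\[
\sum_k\sum_{\sigma\ni v}\bar X_{\sigma,k},\qquad\sum_{\sigma\ni v}\bar Y_\sigma,\qquad\sum_{\sigma\ni v}\bar Z_\sigma.
\]
On a set of values of probability at least \(1/2\), each of the three numbers is at most six times its mean. Let \(V_v\) be the set of vectors corresponding to these values. The conditional mean of the vector on this set belongs to the convex hull of \(V_v\), and each of its coordinates is at most twice the unconditional mean. We choose the \(\xi_v\) of the current class by Lemma~\ref{lemRounding}.

In one round, each of the quantities
\[
\max_\sigma\sum_k\bar X_{\sigma,k},\qquad\max_\sigma\bar Y_\sigma,\qquad\sum_\sigma\bar Z_\sigma
\]
is multiplied by at most a constant depending on \(m\). In particular, the first one remains bounded by \(C\tau\). Each sum \(\sum_\sigma\bar X_{\sigma,k}\) is replaced by at most twice its value plus \(C\tau\).

After the last round, \(Y_\sigma\le C2^{-\kappa}\) for every \(\sigma\), where \(C\) depends only on \(m\). We fix \(\kappa\) so that this is less than \(1\). Then \(h(K^\ell)\) does not meet \(D\), and
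\[
I_\xi(H_k)=\sum_\sigma X_{\sigma,k}\le C\Bigl(\int H_k+\frac WJ\Bigr).
\]
By H\"older's inequality, \(M^{1/r}W/J\le\Lambda\norm{(\int H_k)_k}_r\), which gives the conclusion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemSplitting}]
Let \(\tau=4\kappa W/J\). We say that a dyadic cube \(Q\) of generation between \(J\) and \(2J+\kappa\) \emph{splits} if \(\lambda(Q\setminus Q')>\tau\) for every child \(Q'\) of \(Q\). Let \(n(Q)\) be the number of splitting cubes contained in \(Q\), and let \(x(Q)=\lambda(Q)/\tau\). We show by induction, starting from the smallest cubes, that
\[
n(Q)\le(2x(Q)-1)_+.
\]
If \(Q\) does not split, it suffices to add the estimates for its children. Assume that \(Q\) splits, so that \(x(Q)>1\), and count the children with \(2x(Q')>1\). If there is none, then \(n(Q)=1\le2x(Q)-1\). If there is exactly one, then \(n(Q)\le2x(Q')<2x(Q)-2\). If there are at least two, then \(n(Q)\le1+2x(Q)-2\).

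There are thus at most \(2W/\tau=J/(2\kappa)\) splitting cubes. For some \(j\in[J,2J]\), none of them has generation \(j,\dots,j+\kappa-1\). Starting from \(Q\in\cD_j\), we can then pass \(\kappa\) times to a child and lose a mass at most \(\tau\) each time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemRounding}]
Write \(\bar x_v=\sum_xt_{v,x}x\) as a finite convex combination. Call a pair \((v,x)\) free if \(0<t_{v,x}<1\), and assume that there are \(n>0\) free pairs. They involve at most \(n/2\) indices \(v\). Call a coordinate \(k\) active if the sum of \(x_k\) over the free pairs exceeds \(2\tau\). Fewer than \(n/2\) coordinates are active.

We can therefore move the free coefficients along a line while preserving all the sums \(\sum_xt_{v,x}\) and the active coordinates of \(\sum t_{v,x}x\). We stop when one more coefficient reaches \(0\) or \(1\), and we repeat until no pair is free. Once a coordinate is inactive it remains so, and from then on it increases by at most \(2\tau\) in total.
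\end{proof}

\section{Adaptive smoothing}\label{secSmoothing}

We now define a map from \(K^\ell\) into \(N\). We mollify as much as the bad sets allow, so that a small scale is used only where many bad points force it.

Let \(E_k^*=E_k+B_{C_02^{-k}}\), where \(C_0\) depends on \(m\) and is such that \(h\) sends any cube of side \(2^{-k}\) contained in a face to a set of diameter less than \(C_02^{-k}\). Define
\[
G_i=2^{iP}\sum_{k\ge i-1}2^{(k-i)(\ell-1)}\one_{E_k^*},\qquad\alpha_i=\int G_i,\qquad\beta_i=I_\xi(G_i).
\]
The functions \(G_i\) do not depend on the grid. Since \(\abs{E_k^*}\le C2^{-kP}a_k\), we have \(\alpha_i\le C\sum_{k\ge i-1}2^{(i-k)(P-\ell+1)}a_k\). By Proposition~\ref{propBad},
\begin{equation}\label{eqGamma}
\gamma_J:=\norm{(a_i)_{i\ge J}}_r+\norm{(\alpha_i)_{i>J}}_r\to0\quad\text{as }J\to\infty.
\end{equation}

\begin{proposition}\label{propSmoothing}
For every large \(j\) and every \(\xi\), there is a \(1\)-Lipschitz function \(\psi:K^\ell\to[0,\eta]\) with the following properties.
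\begin{enumerate}[$(i)$]
\item If \(i>j\) and \(\psi(y)\le2^{-i}\), then
\[
\int_{K^\ell\cap B_{C_12^{-i}}(y)}G_i\circ h\dif\cH^\ell\ge c2^{i(P-\ell)}.
\]
\item For \(i>j\), let \(M_i\) be the largest cardinality of a \(2^{-i}\)-separated subset of \(\{\psi\le2^{-i}\}\). Then
\[
M_i\le C\eta^{\ell-m}2^{-i(P-\ell)}\beta_i
\qquad\text{and}\qquad
2^{iP}\mu\{\psi\le2^{-i}\}\le C\beta_i.
\]
\item If \(\psi>0\) everywhere, there are a Lipschitz map \(f:K^\ell\to N\) with \(\psi\abs{Df}\le C\) and a union of faces \(\Kb\supset\{\psi\le\eta/2\}\) such that
\[
\abs{f\circ\Phi-S_ju}\le\delta\quad\text{wherever }\Phi\notin\Kb,
\]
and, for every \(n>j\),
\[
\bigl[\one_{\Kb\cap\{\psi>2^{-n}\}}/\psi\bigr]_\mu\le C\bigl(a_j+\norm{(\beta_i)_{j<i\le n}}_r\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The set
\[
\mathcal O=\bigcup_{k\ge j}h^{-1}(E_k)\times(2^{-k-1},2^{-k+1})
\]
is open in \(K^\ell\times\R\). Call a \(1\)-Lipschitz function \(K^\ell\to[0,\eta]\) admissible if its graph does not meet \(\mathcal O\). The zero function is admissible. The supremum \(\psi\) of all admissible functions is admissible as well, because \(\mathcal O\) is open.

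Assume that \(\psi(y)\le2^{-i}\) with \(i>j\), and let \(2^{-i}<R<2^{-i+1}\). The function \(\max\{\psi,R-\abs{\cdot-y}\}\) is \(1\)-Lipschitz, is at most \(\eta\), and exceeds \(\psi\) at \(y\). It is therefore not admissible. Hence there are \(k\ge j\) and \(y'\in h^{-1}(E_k)\) such that
\[
2^{-k-1}<R-\abs{y'-y}<2^{-k+1}.
\]
In particular, \(k\ge i-1\) and \(\abs{y'-y}<2^{-i+1}\). Divide the faces into cubes of side \(2^{-k}\). A cube containing \(y'\) lies in \(h^{-1}(E_k^*)\cap B_{C_12^{-i}}(y)\), and each such cube accounts for a set of values of \(R\) of diameter at most \(C2^{-k}\). Since all values of \(R\) are accounted for,
\[
2^{-i}\le C\sum_{k\ge i-1}2^{-k}\,2^{k\ell}\,\cH^\ell\bigl(h^{-1}(E_k^*)\cap B_{C_12^{-i}}(y)\bigr).
\]
This is \((i)\). We sum it over a separated set to get the bound on \(M_i\). A maximal separated set gives \(\cH^\ell\{\psi\le2^{-i}\}\le CM_i2^{-i\ell}\), and \((ii)\) follows.

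Assume now that \(\psi>0\). If \(2^{-k-1}<\psi(y)\le2^{-k}\), then \(h(y)\in O'\setminus E_k\) by admissibility. In view of \eqref{eqU}, the map
\[
f(y)=\Pi\bigl(U(h(y),\psi(y))\bigr)
\]
takes its values in \(N\), and \(\psi\abs{Df}\le C\).

Call a grid cube \(Q\) good if \(3Q\cap E_j=\emptyset\) and \(\psi>\eta/2\) on \(Q\cap K^\ell\), and bad otherwise. Let \(\Kb\) be the union of the faces of the bad cubes. If \(Q\) is good, \(x\in Q\) and \(y\in Q\cap K^\ell\), then \(h(y)\in3Q\) and
\[
\abs{f(y)-S_ju(x)}\le2\varepsilon+\abs{S_ju(h(y))-S_ju(x)}\le(2+3\sqrt m)\varepsilon=\delta.
\]
There are at most \(C(\eta^{P-m}a_j+M_{j+1})\) bad cubes, so that
\[
\mu(\Kb)\le C\eta^P(a_j+\beta_{j+1}).
\]
To obtain the last estimate, we use this bound for the indices \(i\le j\) in the definition of \([\,\cdot\,]_\mu\), and \((ii)\) for \(j<i\le n\). The other terms vanish.
\end{proof}

\section{Spreading}

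In this section \(X\) is exceptional, so \(P=\ell\ge1\) and \(r>1\). We shall only be able to control the averages of the \(\beta_i\) over long blocks of indices. The following construction shows that this is enough. It moves the concentration points of the map to smaller scales, by an amount that depends on \(\theta\). This is possible because the measure \(\psi^{-\ell}\dif\cH^\ell\) is invariant under dilations.

Let \(\psi:K^\ell\to(0,\eta]\) be \(1\)-Lipschitz. Given an integer \(L_0\ge\max\{j+1,8\}\), set
\[
L_k=4^kL_0,\qquad D_k=\{\psi\le2^{-L_k}\},\qquad W_k=\eta^{m-\ell}\int_{D_{k-1}\setminus D_k}\psi^{-\ell}\dif\cH^\ell.
\]

\begin{proposition}\label{propSpreading}
Let \(f:K^\ell\to N\) be Lipschitz with \(\psi\abs{Df}\le A\). If \(r<\infty\), let \(\bar k\ge1\) be such that \(D_{\bar k}=\emptyset\); if \(r=\infty\), let \(\bar k=1\). Assume that \(D_0\cap K^{\ell-1}=\emptyset\) and that, for \(1\le k\le\bar k\), every \(2^{-L_k}\)-separated subset of \(D_k\) has at most \(2^{L_k/8}\) points.

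Then there are a compact set \(\Gamma\) with \(D_1\subset\Gamma\subset D_0\) and a \(C_A\)-regular pair \((\tilde f,\tilde\psi)\), equal to \((f,\psi)\) outside \(\Gamma\), such that \(\tilde f\) takes its values in \(N\) and
\[
[\one_\Gamma/\tilde\psi]_\mu\le C\bigl\lVert(L_k^{1/r-1}W_k)_{1\le k\le\bar k}\bigr\rVert_r.
\]
\end{proposition}

We rely on the ball construction \cite{Jerrard,Sandier}.

\begin{fact}\label{factBalls}
Given finitely many closed balls in \(\R^\ell\) whose radii add up to \(S\), there are finite families \(\cF(t)\), \(t\ge0\), of disjoint closed balls with the following properties. The radii \(R_B\) of the balls of \(\cF(t)\) add up to \(e^tS\). Their union increases with \(t\) and contains the initial balls, and each of them contains an initial ball. Finally, for every Borel function \(g\ge0\) and every \(t_0>0\),
\[
\int_0^{t_0}\sum_{B\in\cF(t)}R_B\int_{\partial B}g\dif\cH^{\ell-1}\dif t\le\int_{\bigcup\cF(t_0)\setminus\bigcup\cF(0)}g.
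\]
\end{fact}

Indeed, one dilates all the balls about their centers at the same exponential rate. Whenever two balls meet, one replaces them by a ball that contains both and whose radius is the sum of theirs. The inequality follows by integration in polar coordinates.

\begin{proof}[Proof of Proposition~\ref{propSpreading}]
We may assume that \(D_1\ne\emptyset\).

\emph{Choice of the balls.}
Let \(1\le k\le\bar k\). In the plane of each face \(\sigma\), start from the balls of radius \(2^{-L_k}\) centered on a maximal \(2^{-L_k}\)-separated subset of \(D_k\cap\sigma\). Apply Fact~\ref{factBalls} up to the time \(t_0=\frac38L_k\log2\). Every ball \(B\) obtained satisfies \(2^{-L_k}\le R_B\le2^{-L_k/2}\) and contains a point of \(D_k\). Hence
\[
\psi\le3R_B<2^{-L_{k-1}}\quad\text{on }B\cap\sigma.
\]
In particular, \(B\) does not meet \(\partial\sigma\), and so it lies in the interior of \(\sigma\). The region swept by the spheres is contained in \(D_{k-1}\setminus D_k\). For a suitable time, the balls in all the faces thus form a family \(\cF_k\) such that
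\begin{equation}\label{eqNeck}
\eta^{m-\ell}\sum_{B\in\cF_k}R_B\int_{\partial B}\psi^{-\ell}\dif\cH^{\ell-1}\le C\frac{W_k}{L_k}.
\end{equation}
Their union \(\Gamma_k\) satisfies \(D_k\subset\Gamma_k\subset\{\psi<2^{-L_{k-1}}\}\). Therefore \(\Gamma_{k+1}\) lies in the interior of \(\Gamma_k\). We set \(\Gamma=\Gamma_1\) and \(\Gamma_{\bar k+1}=\emptyset\).

\emph{Insertion of necks.}
Let \(\Lambda_k=L_k\) if \(r<\infty\). If \(r=\infty\), let \(\Lambda_1\ge1\) be a large number to be chosen later. For \(B\in\cF_k\), with center \(y_B\), and for \(y\in B\), define
\[
\lambda=2^{-(1+\theta)\Lambda_k},\qquad
\omega=\max\Bigl\{\frac{\abs{y-y_B}}{R_B},\lambda\Bigr\},\qquad
\Psi=y_B+\frac{y-y_B}\omega.
\]
We call \(\{\omega=\lambda\}\) the core of \(B\) and the rest of \(B\) its neck. Successively for \(k=\bar k,\dots,1\), we replace the current pair \((f,\psi)\) on each \(B\in\cF_k\) by
\[
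\bigl(f(\Psi,\theta),\ \omega\,\psi(\Psi,\theta)\bigr).
\]
This leaves the pair unchanged on \(\partial B\) and does not increase the supremum of \(\psi\) on \(B\). Let \((\tilde f,\tilde\psi)\) be the final pair.

We check that each step preserves the bounds
\[
\psi\abs{D_yf}\le A,\qquad\abs{D_y\psi}\le4,\qquad\psi\abs{\partial_\theta f}\le2A\eta,\qquad\abs{\partial_\theta\psi}\le14\eta.
\]
In the neck, \(\Psi\) takes its values in \(\partial B\), near which the pair is still the original one. There, nothing depends on \(\theta\), and the first two bounds follow from \(\abs{D_y\Psi}\le1/\omega\), \(\abs{D\psi}\le1\) and \(\psi\le3R_B\). In the core, the first two bounds are invariant under scaling. Since \(\abs{\partial_\theta\Psi}\le\Lambda_kR_B\), the last two quantities become at most
\[
\lambda(A\Lambda_kR_B+2A\eta)\qquad\text{and}\qquad\lambda(7\Lambda_kR_B+14\eta).
\]
We conclude because \(\lambda\le1/2\), \(\lambda\Lambda_k\le1\) and \(R_B\le\eta\).

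\emph{Distribution of the scales.}
From now on, \(\psi\) is again the original function. Call \(-\log_2\tilde\psi\) the \emph{level} of a point. Let \(e_i\) be the integral of \(\tilde\psi^{-\ell}\dif\mu\) over the points of \(\Gamma\times[0,1]\) whose level lies in \([i,i+1)\). Then
\[
2^{i\ell}\mu\{\one_\Gamma/\tilde\psi\ge2^i\}\le\sum_{i'\ge i}2^{(i-i')\ell}e_{i'},
\qquad\text{so that}\qquad
[\one_\Gamma/\tilde\psi]_\mu\le C\norm{(e_i)}_r.
\]
Let \(\bar\Lambda_k=\Lambda_1+\dots+\Lambda_k\). For fixed \(\theta\), the set \(\Gamma\) consists of pieces of two kinds.

The first ones are homothetic copies of the sets \(B\setminus\Gamma_{k+1}\), for \(B\in\cF_k\). The copy carries the same measure as the original, and the copy of a point \(y\) has level
\[
-\log_2\psi(y)+(1+\theta)\bar\Lambda_k.
\]
This level lies in \([i,i+1)\) for a set of parameters \(\theta\) of measure at most \(1/\Lambda_k\). The contribution of these pieces to \(e_i\) is therefore at most
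\begin{equation}\label{eqBulk}
\frac{\eta^{m-\ell}}{\Lambda_k}\int_{\Gamma_k\setminus\Gamma_{k+1}}\psi^{-\ell}\dif\cH^\ell.
\end{equation}

The other pieces are homothetic copies of the necks of the balls \(B\in\cF_k\). Parametrize such a neck by \(y_B+2^{-t}(y-y_B)\), with \(y\in\partial B\) and \(0<t<(1+\theta)\Lambda_k\). The measure \(\tilde\psi^{-\ell}\dif\cH^\ell\) becomes \((\log2)R_B\psi(y)^{-\ell}\dif\cH^{\ell-1}(y)\dif t\), and the level is
\[
-\log_2\psi(y)+t+(1+\theta)\bar\Lambda_{k-1}.
\]
By \eqref{eqNeck}, the contribution of these pieces to \(e_i\) is at most \(CW_k/L_k\).

If \(r=\infty\), there is a single generation and \(W_1>0\). We take \(\Lambda_1\) so large that \eqref{eqBulk} is at most \(W_1/L_1\), and we get \(\sup_ie_i\le CW_1/L_1\).

If \(r<\infty\), then \(\cF_{\bar k}\) is empty. For \(k<\bar k\), we have \(\Gamma_k\setminus\Gamma_{k+1}\subset D_{k-1}\setminus D_{k+1}\), so \eqref{eqBulk} is at most \((W_k+W_{k+1})/L_k\). Since \(\bar\Lambda_k\le\frac43L_k\), all pieces of generation \(k\) have their levels in \([L_k/4,7L_k]\). These intervals have bounded overlap. Hence
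\[
\sum_ie_i^r\le C\sum_{k<\bar k}L_k\Bigl(\frac{W_k+W_{k+1}}{L_k}\Bigr)^r\le C\sum_{k\le\bar k}\bigl(L_k^{1/r-1}W_k\bigr)^r.\qedhere
\]
\end{proof}

\section{Density of the class \(R_{m-\floor{sp}-1}(\Omega;N)\)}

The previous constructions combine into the following statement, in which \(u\) satisfies \eqref{eqStanding} and \(\gamma_J\) is defined by \eqref{eqGamma}.

\begin{proposition}\label{propKey}
For every large \(J\), there exist \(j\in[J,2J]\), a \(C\)-regular pair \((f,\psi)\) on the grid of side \(2^{-j}\) and a union of faces \(\Kb\) such that
\begin{enumerate}[$(i)$]
\item \(f\) takes its values in \(N\) and does not depend on \(\theta\) near \(K^{\ell-1}\),
\item \(\abs{f\he-S_ju}\le\delta\) wherever \(\Phi\notin\Kb\),
\item \([\one_{\Kb}/\psi]_\mu\le C\gamma_J\).
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we choose \(j\) and \(\xi\), and we take \(\psi\), \(f\) and \(\Kb\) from Proposition~\ref{propSmoothing}. Note that \(\eta^{-m}\le2^{2mJ}\).

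\begin{Part}
The case \(r\le1\).
\end{Part}

Take \(j=J\). By Jensen's inequality and \eqref{eqMean},
\[
\E\sum_{i>j}\beta_i^r\le C\sum_{i>j}\alpha_i^r.
\]
Hence there is \(\xi\) such that \(\norm{(\beta_i)_{i>j}}_r\le C\gamma_J\). In particular \(\beta_i\to0\). By Proposition~\ref{propSmoothing}~\((ii)\), we have \(M_n<1\) for some \(n\), which means that \(\psi>2^{-n}\) everywhere. The conclusion follows from Proposition~\ref{propSmoothing}~\((iii)\).

\begin{Part}
The case \(r>1\) and \(P>\ell\).
\end{Part}

Let \(n=\lceil2mJ/(P-\ell)\rceil\), so that \(2J<n\le CJ\). Apply Proposition~\ref{propPositioning} to the functions \(G_i\), \(J<i\le n\), with \(Z_\sigma=0\). We obtain \(j\) and \(\xi\) such that \(\norm{(\beta_i)_{j<i\le n}}_r\le C\gamma_J\). Then
\[
M_n\le C2^{2mJ}2^{-n(P-\ell)}\beta_n\le C\gamma_J<1
\]
for large \(J\), and we conclude as before.

\begin{Part}
The case \(r>1\) and \(P=\ell\).
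\end{Part}

Let \(L_0=8mJ\) and \(L_k=4^kL_0\). Let \(\bar k=\lceil mrJ\rceil\) if \(r<\infty\), and \(\bar k=1\) if \(r=\infty\). There exists \(n>L_0\) such that
\[
\alpha_n\le2^{-2mJ}\gamma_J,\qquad\text{with }n\le L_{\bar k}\text{ if }r<\infty.
\]
Indeed, if \(r<\infty\), the interval \((L_0,L_{\bar k}]\) contains at least \(4^{\bar k}\ge2^{2mrJ}\) integers. If \(r=\infty\), we use that \(\alpha_i\to0\).

We apply Proposition~\ref{propPositioning} to the functions
\[
G_i\quad(J<i\le L_1)\qquad\text{and}\qquad H_k=L_k^{1/r-1}\sum_{i=L_{k-1}}^{L_k}G_i\quad(1\le k\le\bar k).
\]
There are at most \(CJ\) of them. By H\"older's inequality, \(\int H_k\le\norm{(\alpha_i)_{L_{k-1}\le i\le L_k}}_r\). The sequence of all their integrals thus has norm at most \(C\gamma_J\). We take
\[
Z_\sigma=\int_\sigma G_n\circ h\dif\cH^\ell+\int_{\sigma'}G_{L_0}\circ h\dif\cH^\ell,
\]
where \(\sigma'\) is the set of points of \(\sigma\) within distance \(C_12^{-L_0}\) of \(K^{\ell-1}\). Since \(\cH^\ell(\sigma')\le C\eta^{\ell-1}2^{-L_0}\), estimate \eqref{eqMean} gives
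\[
\sum_\sigma\E Z_\sigma\le C\eta^{\ell-m}\bigl(\alpha_n+\eta^{-1}2^{-L_0}\alpha_{L_0}\bigr)\le C\gamma_J.
\]
We obtain \(j\) and \(\xi\) such that
\begin{equation}\label{eqSelected}
\norm{(\beta_i)_{j<i\le L_1}}_r+\norm{(I_\xi(H_k))_{k\le\bar k}}_r+\sum_\sigma Z_\sigma\le C\gamma_J.
\end{equation}

We check the assumptions of Proposition~\ref{propSpreading} for large \(J\). By \eqref{eqSelected} and Proposition~\ref{propSmoothing}~\((i)\), we have \(\psi>2^{-n}\) on \(K^\ell\) and \(\psi>2^{-L_0}\) on \(K^{\ell-1}\). Thus \(D_0\cap K^{\ell-1}=\emptyset\), and \(D_{\bar k}=\emptyset\) if \(r<\infty\). For \(1\le k\le\bar k\), we have \(\beta_{L_k}\le L_kI_\xi(H_k)\le L_k\) and \(L_k\ge32mJ\). By Proposition~\ref{propSmoothing}~\((ii)\),
\[
M_{L_k}\le C2^{2mJ}L_k\le2^{L_k/8}
\qquad\text{and}\qquad
W_k\le C\sum_{i=L_{k-1}}^{L_k}\beta_i=CL_k^{1-1/r}I_\xi(H_k).
\]
Proposition~\ref{propSpreading} therefore provides a pair \((\tilde f,\tilde\psi)\) with \([\one_\Gamma/\tilde\psi]_\mu\le C\gamma_J\).

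This pair satisfies \((i)\) and \((ii)\), because \(\Gamma\subset D_0\subset\Kb\setminus K^{\ell-1}\). Outside \(\Gamma\), we have \(\tilde\psi=\psi>2^{-L_1}\). Hence \((iii)\) follows from \eqref{eqSelected} and from Proposition~\ref{propSmoothing}~\((iii)\), applied with \(L_1\) in place of \(n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
By \eqref{eqRinX}, we only have to approximate a map \(u\) satisfying \eqref{eqStanding}. Apply Proposition~\ref{propExtension} to the pair given by Proposition~\ref{propKey}, with \(z=S_ju\) and \(\Sigma=\Kb\). We obtain a function \(\zeta_1\), bounded independently of \(J\), such that
\begin{equation}\label{eqZetaOne}
\norm{\zeta_1}^p\le C\gamma_J\qquad\text{and}\qquad\abs{\zeta_1-\chi(f\he-S_ju)}\le3\delta\quad\text{outside }T.
\end{equation}
On \(V\setminus T\), the map \(S_ju+\zeta_1\) is thus within distance \(3\delta\) of \(N\). Since \(\rho\ge d\min\psi\), Proposition~\ref{propCorrection}~\((iii)\) shows that \(\Pi\circ(S_ju+\zeta_1)\) belongs to \(R_{m-\ell-1}(\Omega;N)\). By Proposition~\ref{propProjection}, this map converges to \(u\) in \(X(\Omega)\) as \(J\to\infty\).
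\end{proof}

\section{Proof of Theorem~\ref{thmMain}}

\subsection{Sufficiency}\label{secSufficiency}

Assume that \(\pi_\ell(N)\simeq\{0\}\) or that \(X\) is exceptional. Let \(u\) satisfy \eqref{eqStanding}. Fix a large \(J\), and let \(j\), \(f\) and \(\zeta_1\) be as in the proof of Theorem~\ref{thmR}. Write \(f_0=f(\cdot,0)\). The only property of the domain that we use is the following one:
\begin{equation}\label{eqExtension}
\text{there exists }F_0\in C^0(K;N)\text{ such that }F_0=f_0\text{ on }K^{\ell-1}.
\end{equation}
It holds when \(K\) is a cube. Indeed, by cellular approximation the inclusion \(K^{\ell-1}\to K^\ell\) is then homotopic to a constant. So is \(f_0|_{K^{\ell-1}}\), and the homotopy extension property applies.

\emph{Insertion of bubbles.}
If \(\pi_\ell(N)\simeq\{0\}\), then \(f_0\) is homotopic to \(F_0|_{K^\ell}\), face by face. In this case we set \(g=0\) and \(\zeta_2=0\).

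Otherwise \(X\) is exceptional. In each face \(\sigma\), choose an interior point \(y_\sigma\) near which \(f\) does not depend on \(\theta\). Consider the homotopy classes, relative to \(\partial\sigma\), of maps \(\sigma\to N\) equal to \(f_0\) on \(\partial\sigma\). Each of them is obtained from \(f_0|_\sigma\) by inserting at \(y_\sigma\) a bubble, that is, a representative of an element of \(\pi_\ell(N,f_0(y_\sigma))\). Choose a Lipschitz bubble that produces the class of \(F_0|_\sigma\). We write it as \(f_0(y_\sigma)+b_\sigma\), where \(b_\sigma\) is defined on the direction of \(\sigma\) and vanishes outside the unit ball. For a large \(\Lambda\), set
\[
\lambda(\theta)=\eta2^{-(1+\theta)\Lambda},\qquad g(y,\theta)=b_\sigma\Bigl(\frac{y-y_\sigma}{\lambda(\theta)}\Bigr)\quad\text{for }y\in\sigma.
\]
If \(\Lambda\) is large enough, then \(\dist(f+g,N)\le\delta/3\), and \(\Pi\circ(f+g)(\cdot,0)\) is homotopic to \(F_0|_{K^\ell}\).

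Denote by \(C'\) constants that may depend on \(J\) and on the bubbles, but not on \(\Lambda\). Since \(\Lambda\lambda\le\eta\), the pair \((g,\lambda)\) is \(C'\)-regular. Moreover,
\[
\mu\{g\ne0,\ \lambda\le2^{-i}\}\le C'\int_{\{\lambda\le2^{-i}\}}\lambda(\theta)^\ell\dif\theta\le\frac{C'}\Lambda\min\{2^{-i},2^{-j-\Lambda}\}^\ell,
\]
and the left-hand side vanishes for \(i>j+2\Lambda\). As \(P=\ell\), it follows that
\[
[\one_{\{g\ne0\}}/\lambda]_\mu\le C'\Lambda^{1/r-1}.
\]
We apply Proposition~\ref{propExtension} with \(z=0\) and \(\Sigma=\{g\ne0\}\). Since \(r>1\), we can fix \(\Lambda\) so large that the resulting function \(\zeta_2\) satisfies
\begin{equation}\label{eqZetaTwo}
\norm{\zeta_2}\le1/J\qquad\text{and}\qquad\abs{\zeta_2-\chi g\he}\le3\delta\quad\text{outside }T.
\end{equation}

\emph{Shrinking.}
In both cases, the homotopy extension property gives a continuous extension \(K\to N\) of \(\Pi\circ(f+g)(\cdot,0)\). Approximate it within \(\delta/3\) by a Lipschitz map. On \(K^\ell\), the difference between \((f+g)(\cdot,0)\) and this map is Lipschitz and bounded by \(2\delta/3\). Adding a Lipschitz extension of this difference with the same bound, we get a Lipschitz map \(F:K\to\R^\nu\) such that
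\[
F=(f+g)(\cdot,0)\text{ on }K^\ell\qquad\text{and}\qquad\dist(F,N)\le\delta\text{ on }K.
\]

Let \(\tau\) be a small power of \(1/2\), so that \(\vartheta(\tau)=0\). The constants \(C''\) may depend on everything but \(\tau\). The map
\[
\bar z=\begin{cases}f\he+g\he&\text{on }\{d\ge\tau\},\\F\circ\Phi_\tau&\text{on }\{d\le\tau\}\end{cases}
\]
is well defined. It satisfies \(\abs{D\bar z}\le C''/\tau\) and \(\dist(\bar z,N)\le\delta\) on \(K\).

Let \(\zeta'\) be the sum of those terms of \(\zeta_1\) and \(\zeta_2\) whose supports meet \(\{d\ge\tau\}\). By Proposition~\ref{propCorrection}, this is a finite sum supported in \(K\), with
\[
\abs{D\zeta'}\le C''/\tau\qquad\text{and}\qquad\norm{\zeta'}\le C\bigl(\gamma_J^{1/p}+1/J\bigr).
\]
By \eqref{eqZetaOne} and \eqref{eqZetaTwo}, the function \(\Xi=\chi(\bar z-S_ju)-\zeta'\) satisfies \(\abs\Xi\le6\delta\) outside \(K\cap\{d<\tau\}\). This set has measure at most \(C\tau^{\ell+1}\). We apply Proposition~\ref{propCorrection} with \(\rho=\tau\) and \(\kappa=6\delta\). We obtain \(\zeta_3\in C_c^\infty\) such that
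\[
\abs{\zeta_3-\Xi}\le18\delta\qquad\text{and}\qquad\norm{\zeta_3}^p\le C''\tau^{\ell+1-P}.
\]
Fix \(\tau\) so that \(\norm{\zeta_3}\le1/J\).

The map \(z_J=S_ju+\zeta'+\zeta_3\) is smooth, and on \(V\) it is within distance \(19\delta=\iota\) of \(N\). By Proposition~\ref{propCorrection}~\((iii)\), it is bounded independently of \(J\). Finally, \(\norm{z_J-u}\to0\). By Proposition~\ref{propProjection}, the maps \(\Pi\circ z_J\in C^\infty(\overline\Omega;N)\) converge to \(u\) in \(X(\Omega)\).\qed

\subsection{Necessity}

The obstruction comes from the stability of homotopy classes on sets of small dimension.

\begin{lemma}\label{lemStability}
Let \(v_n\in C^\infty(\overline\Omega;N)\) converge to \(v\) in \(X(\Omega)\). Let \(\Sigma\subset\Omega\) be a sphere or a compact polyhedron of dimension \(e\), in a neighborhood of which \(v\) is continuous. Assume that \(e<P\), or that \(e=P\) and \(r\le1\). Then \(v_n|_\Sigma\) is homotopic to \(v|_\Sigma\) for large \(n\).
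\end{lemma}

\begin{proof}
In this proof, \(O'\Subset O\Subset\Omega\) are neighborhoods of \(\Sigma\) such that \(v\) is continuous on \(O\). Take \(t_0>0\) with \(\Sigma+B_{t_0}\Subset O'\). Let \(z_n\) and \(z\) be the products of \(v_n\) and \(v\) by a fixed function in \(C_c^\infty(\Omega)\) equal to \(1\) on \(O\). These maps are uniformly bounded, and \(\norm{z_n-z}\to0\).

For \(Q\in\cD_i\), the set of vectors \(x\) such that \(\Sigma+x\) meets \(Q\) has measure at most \(C2^{-i(m-e)}\). Hence the set of \(x\) such that \(\Sigma+x\) meets \(\bigcup_{i\ge j}E_i(z_n)\) has measure at most
\[
C\sum_{i\ge j}2^{i(e-P)}a_i(z_n)\le C\norm{(a_i(z_n))_{i\ge j}}_r\le C\bigl(t_{j-1-L}(z)+\norm{z_n-z}\bigr)^p.
\]
Here we have used the assumption on \(e\), Proposition~\ref{propBad} and \eqref{eqTail}. Fix \(j\) so large that, for all large \(n\), this is less than \(\abs{B_{t_0}}\) and \(\abs{S_jz_n-v}\le\iota\) on \(O'\).

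For such an \(n\), choose \(x\in B_{t_0}\) outside this set. Let \(U_n\) be the function \(U\) associated with \(z_n\). It extends continuously by \(z_n\) at \(t=0\). By \eqref{eqU}, the maps \(\Pi\circ U_n(\cdot,t)\), \(0\le t\le2^{-j}\), form a homotopy on \(\Sigma+x\) from \(v_n\) to \(\Pi\circ S_jz_n\). The latter map is homotopic to \(v\) there. We conclude by translating back to \(\Sigma\).
\end{proof}

Assume that smooth maps are dense in \(X(\Omega;N)\) and that \(X\) is not exceptional. Since \(N\) is connected, we may suppose that \(\ell\ge1\). After a translation, \(0\in\Omega\). Given a smooth map \(\phi:\Sp^\ell\to N\), let
\[
v(x',x'')=\phi(x'/\abs{x'})\qquad\text{for }(x',x'')\in\R^{\ell+1}\times\R^{m-\ell-1}.
\]
By \eqref{eqRinX}, \(v\in X(\Omega;N)\). We apply Lemma~\ref{lemStability} with \(e=\ell\) to a small sphere in \(\R^{\ell+1}\times\{0\}\) centered at \(0\). A smooth map on \(\Omega\) is homotopic to a constant on this sphere, and so \(\phi\) is homotopic to a constant. Thus \(\pi_\ell(N)\simeq\{0\}\), and the proof of Theorem~\ref{thmMain} is complete.\qed

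\section{Concluding remarks}

\subsection{Other domains}

Triangulate the open set \(\Omega\), and denote its skeletons by \(\Omega^i\). Following Hang and Lin \cite{HL}, we say that \(\Omega\) has the \emph{\(\ell-1\) extension property} with respect to \(N\) if, for every \(f\in C^0(\Omega^\ell;N)\), the restriction \(f|_{\Omega^{\ell-1}}\) extends continuously to \(\Omega\). The condition is void for \(\ell=0\). In the exceptional spaces the local obstruction disappears, but this global one persists.

\begin{theorem}\label{thmDomains}
Let \(\Omega\subset\R^m\) be a bounded Lipschitz domain and let \(sp<m\). Then \(C^\infty(\overline\Omega;N)\) is dense in \(X(\Omega;N)\) if and only if both of the following conditions hold:
\begin{enumerate}[$(a)$]
\item \(\pi_{\floor{sp}}(N)\simeq\{0\}\) or \(X\) is exceptional,
\item \(\Omega\) has the \(\floor{sp}-1\) extension property with respect to \(N\).
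\end{enumerate}
\end{theorem}

\begin{proof}
Call a cellular map \(\phi:Z\to Z'\) between CW complexes \emph{extending} if, for every \(f\in C^0((Z')^\ell;N)\), the map \(f\circ\phi|_{Z^{\ell-1}}\) extends continuously to \(Z\). A cellular homotopy sends \(Z^{\ell-1}\times[0,1]\) into \((Z')^\ell\). By the homotopy extension property, the notion thus depends only on the homotopy class of \(\phi\), and by cellular approximation it makes sense for every continuous map. A composition is extending as soon as one of its factors is. Condition \((b)\) says that the identity of \(\Omega\) is extending.

Assume \((a)\) and \((b)\), and let \(u\) satisfy \eqref{eqStanding}. For small \(t>0\), the set \(\Omega_t=\Theta_t^{-1}(\Omega)\) is diffeomorphic to \(\Omega\) and \(\overline\Omega\subset\Omega_t\Subset O\). Choose finite unions of closed dyadic cubes such that
\[
\overline\Omega\subset\Int K_1,\qquad K_1\subset\Omega_t\subset K\subset O.
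\]
The inclusion \(K_1\to K\) factors through \(\Omega_t\), so it is extending. Apply Proposition~\ref{propKey} on \(K\) and restrict the pair to \(K_1\). The conclusions of that proposition remain true, and \eqref{eqExtension} holds on \(K_1\). The argument of Section~\ref{secSufficiency}, carried out on \(K_1\), approximates \(u\) by smooth maps.

Conversely, assume that smooth maps are dense. We have already proved \((a)\). For \((b)\), let \(\ell\ge1\) and fix \(t>0\). Choose unions \(K_0\subset K\) of cubes of a fine grid such that
\[
\Theta_t(\overline\Omega)\subset K_0\subset\Omega,\qquad\overline\Omega\subset\Int K,\qquad\Theta_t(K)\subset\Omega.
\]
The identity of \(\Omega\) is homotopic to \(\Theta_{2t}\), which factors through the inclusion \(K_0\to K\). It thus suffices to show that this inclusion is extending.

Let \(f:K^\ell\to N\) be continuous. Up to a homotopy, \(f\) is Lipschitz. Apply Proposition~\ref{propExtension} with \(\psi=\eta\), \(z=0\) and \(\Sigma=K^\ell\). We get a map \(v=\Pi\circ\zeta\) in \(R_{m-\ell-1}(\Omega;N)\) that is continuous near \(K_0^{\ell-1}\) and homotopic to \(f\) on \(K_0^{\ell-1}\). By \eqref{eqRinX} and the density assumption, \(v\) is a limit of smooth maps. Since \(\ell-1<P\), Lemma~\ref{lemStability} shows that \(f|_{K_0^{\ell-1}}\) is homotopic to the restriction of a continuous map \(K_0\to N\). It therefore extends to \(K_0\).
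\end{proof}

\subsection{Other spaces}

The spaces \(W^{k,1}\) belong to neither of our two scales; for them the criterion is that of \cite{Bethuel,BPV}. When \(p<1\) or \(q<1\), we have not treated the small values of \(s\) excluded by \eqref{eqRange}. There, Fact~\ref{factAtoms}~\((ii)\) requires vanishing moments, which our corrections do not have.

\end{document}
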